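\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\F{\mathbb F}

\begin{document}
\title{Sets of Large Doubling with Only Small $B_2[g]$ Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lewko and Lewko constructed a $\Lambda(4)$ set with finite subsets $A$ in which every $B_2[g]$ or $B_2^\circ[g]$ set has size $o(|A|)$. We strengthen this theorem in two ways. First, we replace $o(|A|)$ by $O(g^{1/2}|A|^{3/4})$, uniformly in $g$. The same bound is obtained for the $B_2[g]$ subsets of a $B_2^\circ[2]$ set, and there we show that it is sharp up to a constant factor for $\log|A|\le g\le |A|^{1/2}$. Second, we show that the original conclusion holds for a set which is $\Lambda(p)$ for every $p$, with constants $O(\sqrt p\,\omega(p))$, where $\omega$ tends to infinity as slowly as we please. By the work of Pisier, this is best possible.
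\end{abstract}

\section{Introduction}

Finite sets of integers with small sumsets are described by Freiman's theorem. For sets whose sumsets are nearly as large as possible, the basic examples are the $B_2[g]$ sets, in which each sum occurs at most $g$ times, and the $B_2^\circ[g]$ sets, in which each nonzero difference occurs at most $g$ times. Suppose that all subsets $A'$ of an $N$-element set $A$ satisfy $|A'\pm A'|\ge\delta|A'|^2$. How large a set of one of these two types must $A$ contain?

Lewko and Lewko \cite{LL} showed that $A$ need not contain one of size proportional to $N$, which disproves what they called the weak anti-Freiman conjecture. Their examples fail the conjecture only narrowly. They depend on a parameter $k$, have size at least exponential in $k$, and contain $B_2[4]$ sets of density $1/k$. It thus remained possible that one can always find a $B_2[g]$ or $B_2^\circ[g]$ subset of size about $N/\log N$. Our first result shows that a power of $N$ can be lost, even when $g$ is itself a power of $N$.

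\begin{theorem}\label{thm:power}
There is an absolute constant $C$ such that for every $N\ge1$ there is an $N$-element set $A_N\subset\Z$ with the following properties.
\begin{enumerate}
\item We have $K_4(A_N)^4\le 9$. In particular, $|A'+A'|\ge|A'|^2/9$ and $|A'-A'|\ge|A'|^2/9$ for all $A'\subseteq A_N$.
\item For every $g\ge1$, each $B_2[g]$ or $B_2^\circ[g]$ subset of $A_N$ has at most $Cg^{1/2}N^{3/4}$ elements.
\end{enumerate}
Moreover, the sets $A_N$ can be chosen so that their union is a $\Lambda(4)$ set.
\end{theorem}

Here $K_p$ denotes the $\Lambda(p)$ constant (see subsection \ref{sec:prelim}). The exponent $3/4$ cannot be lowered below $2/3$, as we recall at the end of Section \ref{sec:mixed}. We do not determine where in $[2/3,3/4]$ the best exponent lies.

We can determine it for a closely related problem. Erd\H{o}s and S\'os asked whether every $B_2^\circ[k]$ set is a finite union of $B_2[1]$ sets (see \cite{E83}), and a negative answer was given in \cite{LL}. For a quantitative version, we let $\beta_k(N,g)$ be the largest integer such that every $N$-element $B_2^\circ[k]$ set in $\Z$ contains a $B_2[g]$ set of that size.

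\begin{theorem}\label{thm:sharp}
For $k\ge2$ and $1\le g\le N^{1/2}$, we have
\[ c_k\,g^{1/2}N^{\frac34-\frac1{8g+4}}\le\beta_k(N,g)\le C\,g^{1/2}N^{\frac34}, \]
where $C$ is absolute and $c_k>0$ depends only on $k$. In particular, $\beta_k(N,g)$ has order exactly $g^{1/2}N^{3/4}$ for fixed $k$ and $\log N\le g\le N^{1/2}$.
\end{theorem}

\subsection{Connection to $\Lambda(p)$ sets and Sidon sets}

Let us say that $S\subseteq\Z$ has the \emph{large subset property} if there are $\delta>0$ and $g$ such that every finite $A\subseteq S$ contains a $B_2[g]$ or $B_2^\circ[g]$ set of size at least $\delta|A|$. In this language, Theorem 3 of \cite{LL} states that some $\Lambda(4)$ set fails the large subset property.

The reason to have hoped otherwise comes from two theorems of Pisier. The first \cite{P78} says that a set with $K_p(S)=O(\sqrt p)$ as $p\to\infty$ is a Sidon set, in the sense of harmonic analysis. The second \cite{P83} says that if $S\subseteq\Z\setminus\{0\}$ is a Sidon set, then each finite subset of $S$ contains a fixed proportion which is independent, meaning that no nonempty signed sum of distinct elements vanishes. An independent set is a $B_2[2]$ set. Hence the bound $K_p(S)=O(\sqrt p)$ implies the large subset property.

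There is a great deal of room between this hypothesis and the finiteness of $K_4(S)$. One could ask whether it suffices that $S$ be $\Lambda(p)$ for all $p$, or that $K_p(S)=O(\sqrt p\log p)$. We show that no weakening of the growth condition suffices.

\begin{theorem}\label{thm:sidon}
Let $\omega:[2,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a set $S\subset\Z$ with
\[ K_p(S)\le C\sqrt p\,\omega(p)\qquad\text{for all }p\ge2, \]
where $C$ is absolute, such that the following holds. For every $\delta>0$ and $g$, some finite set $A\subset S$ contains no $B_2[g]$ set and no $B_2^\circ[g]$ set of size at least $\delta|A|$.
\end{theorem}

Thus, for nondecreasing $\omega\ge1$, the condition $K_p(S)=O(\sqrt p\,\omega(p))$ implies the large subset property if and only if $\omega$ is bounded. Theorems \ref{thm:power} and \ref{thm:sidon} each contain Theorem 3 of \cite{LL}, and they are proved by different constructions.

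\subsection{Related Work}

Polynomial bounds were known when only differences are considered. If $X$ and $Y$ are $B_2[1]$ sets of sizes $N^{2/3}$ and $N^{1/3}$, the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} shows that $B_2^\circ[g]$ subsets of $X\times Y$ have size $O(g^{1/2}N^{2/3})$. Examples of this type go back to Erd\H{o}s (see \cite{E83,AE}), and the bound for general $g$ is in work of Shkredov \cite{Sh}. However, $X\times Y$ is itself a $B_2[2]$ set. The difficulty in Theorem \ref{thm:power} is to force many representations of a \emph{sum}, and for this we know of no improvement on \cite{LL}.

Meyer \cite{M} gave the first $\Lambda(4)$ set which is not a finite union of $B_2[g]$ sets. His set is $\Lambda(p)$ for all $p$, but it has the large subset property \cite{LL}. The Ramsey-type examples of Ne\v{s}et\v{r}il, R\"odl and Sales \cite{NRS} and of Reiher, R\"odl and Schacht \cite{RRS} also have this property, by design. Li, Queff\'elec and Rodr\'iguez-Piazza \cite{LQR} constructed non-Sidon sets which are in several senses close to being Sidon. A non-Sidon set lacks large independent subsets, but this can be caused by long relations alone, whereas Theorem \ref{thm:sidon} needs many relations of length four. For recent progress on decomposing Sidon sets themselves, see \cite{L26}.

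We take two ideas from \cite{LL}. One is to pass to a direct product in order to treat sums and differences together. The other is to index a set by pairs $(i,x)$ so that adding the elements $(i,x)$ and $(j,x)$ erases some information about $x$. Other borrowed tools are credited where they are used.

\subsection{Preliminaries}\label{sec:prelim}

We write $X\ll Y$ if $X\le CY$ for an absolute constant $C$, whose value may change from line to line.

\paragraph{$B_2[g]$ and $B_2^\circ[g]$ sets} Let $g$ be a positive integer. A set $A\subseteq\Z^d$ is a $B_2[g]$ set if each element of $\Z^d$ has at most $g$ unordered representations $a+b$ with $a,b\in A$, or equivalently at most $2g$ ordered ones. It is a $B_2^\circ[g]$ set if each nonzero element has at most $g$ representations $a-b$.

\paragraph{$\Lambda(p)$ sets} For $S\subseteq\Z^d$ and $p\ge2$, we let $K_p(S)$ be the least constant such that $\|f\|_p\le K_p(S)\|f\|_2$ for all trigonometric polynomials $f$ on $\T^d$ with $\hat f$ supported on $S$. We call $S$ a $\Lambda(p)$ set if this is finite. The quantity $K_p(S)$ is nondecreasing in $p$ and in $S$, is subadditive under unions, and is at most $|S|^{1/2}$. We use two further facts proved in \cite{LL}, which follow from the Cauchy--Schwarz and Minkowski inequalities respectively. For finite nonempty sets,
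\begin{equation}\label{eq:facts}
|A\pm A|\ge |A|^2/K_4(A)^4,\qquad K_p(A_1\times A_2)=K_p(A_1)K_p(A_2).
\end{equation}

\paragraph{$F_2$-isomorphisms} A bijection between two sets is an $F_2$-isomorphism if it and its inverse preserve all relations $a+b=c+d$. Such a map preserves $K_4$, as well as the $B_2[g]$ and $B_2^\circ[g]$ properties of subsets. We carry out our constructions in $\Z^d$, and move them to $\Z$ in Section \ref{sec:glue}.

\section{A Construction from the Projective Plane}\label{sec:plane}

We begin with a set in which differences rarely repeat, while certain sums repeat very often. The pairs giving these sums will form an expanding graph, so that a large subset cannot avoid them. The source of the repeated sums is that the projections onto three mutually orthogonal axes add up to the identity. (This was suggested by the lines on a cubic threefold, where coplanar triples have a constant sum in the intermediate Jacobian \cite{CG}. Nothing from that theory is needed.)

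We fix an odd prime $q$ and give $\F_q^3$ the standard dot product. The projective plane over $\F_q$ has $q^2+q+1$ points, of which $q+1$ lie on the conic $v\cdot v=0$. We let $\Omega$ be the set of the other $q^2$ points. For $v\in\Omega$, we define
\[ P_v:=\frac{vv^t}{v\cdot v}. \]
This is a symmetric matrix of rank one and trace one, and it determines $v$. We let $w_v\in\{0,\ldots,q-1\}^6\subset\Z^6$ list its entries on and above the diagonal, and we set
\[ W:=\{w_v:v\in\Omega\}. \]
We identify subsets of $W$ with subsets of $\Omega$.

\begin{lemma}\label{lem:diff}
$W$ is a $B_2^\circ[2]$ set.
\end{lemma}

\begin{proof}
It suffices to show that a nonzero matrix $D$ has at most two representations $D=P_u-P_v$. If it has one, then $D$ has trace zero and rank two, and in every representation $u$ and $v$ span the column space $\Pi$ of $D$.

We let $Z$ be a $3\times2$ matrix whose columns are a basis of $\Pi$. We consider the three-dimensional space $\mathcal S$ of matrices $X=ZX_0Z^t$, where $X_0$ is a symmetric $2\times2$ matrix. It is spanned by the matrices $yy^t$ with $y\in\Pi$, and so it contains $D$. The quadratic form $Q(X):=\det X_0$ vanishes exactly on the matrices of rank at most one. The function
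\[ \lambda(X):=Q(X+D)-Q(X)-Q(D)+Q(D)\operatorname{tr}X \]
is linear on $\mathcal S$, and it is nonzero because $\lambda(D)=2Q(D)\ne0$. Hence $y\mapsto\lambda(yy^t)$ is a nonzero quadratic form on $\Pi$, and it vanishes at no more than two projective points.

If $D=P_u-P_v$, then $Q(P_v+D)=Q(P_v)=0$ and $\operatorname{tr}P_v=1$, so $\lambda(P_v)=0$. There are therefore at most two choices of $v$, and each determines $u$.
\end{proof}

\begin{lemma}\label{lem:sums}
There is a set $\Sigma\subset\Z^6$ with $|\Sigma|\le64q^2$ which contains $w_u+w_v$ whenever $u,v\in\Omega$ and $u\cdot v=0$.
\end{lemma}

\begin{proof}
The dot product is nondegenerate on the span of $u$ and $v$, so the orthogonal complement of this span is a point $z\in\Omega$. The matrix $P_u+P_v+P_z$ fixes the basis $u,v,z$, and so $P_u+P_v=\mathrm{Id}-P_z$. This leaves $q^2$ possibilities for $w_u+w_v$ modulo $q$. Each has at most $2^6$ lifts to $\{0,\ldots,2q-2\}^6$.
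\end{proof}

Orthogonality defines the polarity graph of \cite{ERS}, and we count its edges by the standard eigenvalue argument (see \cite{AC}). We let $M$ be the symmetric matrix, indexed by all points of the projective plane, whose $(u,v)$ entry is $1$ if $u\cdot v=0$ and is $0$ otherwise. We let $J$ be the all-ones matrix. Lines have $q+1$ points and two lines meet once, so $M$ has row sums $q+1$ and $M^2=q\,\mathrm{Id}+J$. It follows that
\begin{equation}\label{eq:spectral}
M=\theta J+E,\qquad \theta:=\frac{q+1}{q^2+q+1}\in\Big[\frac1{q+1},\frac1q\Big],\qquad \|E\|\le q^{1/2},
\end{equation}
where $\|E\|$ is the operator norm.

\begin{lemma}\label{lem:W}
Every $B_2[g]$ set $B\subseteq W$ satisfies $|B|\ll g^{1/2}q^{3/2}$.
\end{lemma}

\begin{proof}
The number of ordered orthogonal pairs in $B$ is $\langle 1_B,M1_B\rangle$, and by Lemma \ref{lem:sums} it is at most $2g|\Sigma|$. By (\ref{eq:spectral}), we get $\theta|B|^2\le128gq^2+q^{1/2}|B|$. Thus $|B|^2\ll gq^3+q^{3/2}|B|$, which gives the claim.
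\end{proof}

Since $|W|=q^2$, this is the upper bound needed for Theorem \ref{thm:sharp}. For the lower bound, we first show that very popular sums account for few pairs. We then use random sampling and deletion, as in \cite{AE,Sh}.

\begin{proposition}\label{prop:lower}
Let $A\subset\Z$ be a $B_2^\circ[k]$ set of size $N$, and let $1\le g\le N^{1/2}$. Then $A$ contains a $B_2[g]$ set of size at least $c_kg^{1/2}N^{\frac34-\frac1{8g+4}}$.
\end{proposition}

\begin{proof}
We set $A_s:=A\cap(s-A)$ and $r(s):=|A_s|$. For $s\ne s'$, each $a\in A_s\cap A_{s'}$ gives a representation $s-s'=(s-a)-(s'-a)$, so $|A_s\cap A_{s'}|\le k$.

We put $t:=(2kN)^{1/2}$, and call $s$ \emph{heavy} if $r(s)>t$ and \emph{light} otherwise. We let $R$ be the sum of $r(s)$ over heavy $s$, so that there are at most $R/t$ heavy values. By Cauchy--Schwarz,
\[ \frac{R^2}N\le\sum_{s,s'\text{ heavy}}|A_s\cap A_{s'}|\le R+\frac{kR^2}{t^2}=R+\frac{R^2}{2N}. \]
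Hence $R\le2N$. Counting the solutions of $a+b=c+d$ according to the value of $a-c$ also gives $\sum_sr(s)^2\le(k+1)N^2\le t^2N$.

For a small $\varepsilon=\varepsilon(k)>0$, we keep each element of $A$ independently with probability $\rho$, where
\[ \rho^2:=\frac{\varepsilon g}{t}N^{-\frac1{4g+2}}\le\varepsilon,\qquad\text{so that}\qquad \rho=(\varepsilon g)^{1/2}(2k)^{-1/4}N^{-\frac{g+1}{4g+2}}. \]
We bound the expected number of surviving configurations of three kinds. We use that different unordered representations of one sum are disjoint, and that $\binom nj\le(en/j)^j$.
\begin{enumerate}
\item Pairs of distinct elements with a heavy sum contribute at most $\rho^2R/2\le\varepsilon^{1/2}\rho N$.
\item Families of $g+1$ representations of a light sum, one of which has the form $a+a$, contribute at most $\rho N\big(et\rho^2/(2g)\big)^g\le2\varepsilon\rho N$.
\item The other families of $g+1$ representations of a light sum contribute at most
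\[ \sum_{s\text{ light}}\Big(\frac{er(s)\rho^2}{2g}\Big)^{g+1}\le\Big(\frac{et\rho^2}{2g}\Big)^{g+1}\sum_s\frac{r(s)^2}{t^2}\le4\varepsilon^2N^{1-\frac{g+1}{4g+2}}\le4\varepsilon^{3/2}(2k)^{1/4}\rho N. \]
\end{enumerate}
For small enough $\varepsilon$, the total is at most $\rho N/2$. We delete one element from each surviving configuration. Light sums then have at most $g$ representations and heavy sums have at most one, so a $B_2[g]$ set remains. Its expected size is at least $\rho N/2$, and $1-\frac{g+1}{4g+2}=\frac34-\frac1{8g+4}$.
\end{proof}

\section{Adapting the Construction for Sums and Differences}\label{sec:mixed}

To exclude large $B_2^\circ[g]$ subsets as well, we pass to $W\times W\subset\Z^{12}$, which has $q^4$ elements. Applying Lemma \ref{lem:W} to each row would only give the exponent $7/8$ for sums. We keep the exponent $3/4$ by using the bound on rows and columns to control the larger eigenvalues of $M\otimes M$.

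\begin{proposition}\label{prop:product}
We have $K_4(W\times W)^4\le9$, and every $B_2[g]$ or $B_2^\circ[g]$ set $B\subseteq W\times W$ satisfies $|B|\ll g^{1/2}q^3$.
\end{proposition}

\begin{proof}
If $\hat f$ is supported on $W$, then Lemma \ref{lem:diff} and Cauchy--Schwarz give
\[ \|f\|_4^4=\|f\|_2^4+\sum_{\xi\ne0}\Big|\sum_{a-b=\xi}\hat f(a)\overline{\hat f(b)}\Big|^2\le3\|f\|_2^4. \]
The first claim now follows from (\ref{eq:facts}).

We view $B$ as a subset of $\Omega\times\Omega$, and let $b(u)$ be the number of $v$ with $(u,v)\in B$. We first suppose that $B$ is a $B_2^\circ[g]$ set. Differences of distinct elements in a common row take at most $q^4$ values, all nonzero. Hence
\[ \frac{|B|^2}{q^2}-|B|\le\sum_ub(u)(b(u)-1)\le gq^4, \]
and so $|B|\ll g^{1/2}q^3$.

We now suppose that $B$ is a $B_2[g]$ set. Two elements which are orthogonal in both coordinates have their sum in $\Sigma\times\Sigma$, so
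\[ \langle1_B,(M\otimes M)1_B\rangle\le2g|\Sigma|^2\ll gq^4. \]
We expand
\[ M\otimes M=\theta^2J\otimes J+\theta E\otimes J+\theta J\otimes E+E\otimes E. \]
The first term contributes $\theta^2|B|^2$, and the last contributes at most $q|B|$ in absolute value. Each row of $B$ is a $B_2[g]$ subset of $W$, so $b(u)\ll g^{1/2}q^{3/2}$ by Lemma \ref{lem:W}. The contribution of the second term therefore has absolute value
\[ \theta|\langle b,Eb\rangle|\le q^{-1/2}\sum_ub(u)^2\ll g^{1/2}q|B|. \]
The third term is bounded in the same way, using columns. Altogether, $|B|^2\ll gq^6+g^{1/2}q^3|B|$, and the result follows.
\end{proof}

We close this section with the standard argument (compare \cite{AE}) that no exponent below $2/3$ is possible. Suppose that $|A|=N$ and $K_4(A)\le K$. Then $A$ has at most $K^4N^2$ solutions of $a+b=c+d$ and, by Cauchy--Schwarz, at most $K^2N^{3/2}$ solutions of $a+b=2c$. We keep each element with probability $\rho=\varepsilon N^{-1/3}$, and delete one element from each surviving solution of either equation in distinct elements. For small $\varepsilon=\varepsilon(K)$, this leaves a $B_2[1]$ set of expected size at least
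\[ \rho N-\rho^4K^4N^2-\rho^3K^2N^{3/2}\ge\tfrac12\varepsilon N^{2/3}. \]

\section{Moment Estimates for Layered Sets}

We now turn to Theorem \ref{thm:sidon}. Since our sets will have no large independent subsets, we need another way to obtain bounds of order $\sqrt p$.

We call a finite set $A\subset\Z^d$ \emph{$L$-layered} if it has a partition into layers $A_1,\ldots,A_n$, each of size at most $L$, with the following property: for each $k$, some homomorphism $\phi_k:\Z^d\to\Z$ is odd on $A_k$ and even on $A_1\cup\cdots\cup A_{k-1}$. The second part of the next lemma says that, for bounded $p$, only small subsets can make the constant depend on $L$.

\begin{lemma}\label{lem:layer}
Let $A$ be $L$-layered.
\begin{enumerate}
\item For all $p\ge2$, we have $K_p(A)\le C\sqrt{Lp}$.
\item Suppose also that for each $\xi\ne0$ there are at most six pairs $(a,b)$ with $a-b=\xi$ and with $a,b$ in a common layer. Then for each integer $p_0\ge2$ and all $2\le p\le p_0$,
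\[ K_p(A)\le C\sqrt p+\max\{K_p(I):I\subseteq A,\ |I|\le6L^{p_0+1}\}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
We take $f$ with $\hat f$ supported on $A$ and $\|f\|_2\le1$. We write $f=\sum_kf_k$ according to the layers, and set $\Phi:=\sum_k|f_k|^2$. We start with the usual exponential inequality for conditionally symmetric martingales (see \cite{dlP}), whose proof is short here.

If $\phi_k(\xi)=\xi\cdot z_k$, then translation of $\T^d$ by $z_k/2$ changes the sign of $f_k$ and fixes $f_1,\ldots,f_{k-1}$. We average over this translation and use $\cosh y\le e^{y^2/2}$, successively for $k=n,n-1,\ldots,1$. For real $\lambda$, this gives
\[ \int_{\T^d}\prod_{k=1}^n\exp\big(\lambda\operatorname{Re}f_k-\tfrac12\lambda^2|f_k|^2\big)\le1. \]
Taking $\lambda=u/v$ with $u,v>0$, we see that $\{\operatorname{Re}f>u,\ \Phi\le v\}$ has measure at most $e^{-u^2/(2v)}$. The same applies to $-f$ and $\pm if$, so $\{|f|>u,\ \Phi\le v\}$ has measure at most $4e^{-u^2/(4v)}$. Integrating this bound yields
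\begin{equation}\label{eq:trunc}
\|f1_{\{\Phi\le v\}}\|_p\ll\sqrt{vp}.
\end{equation}
Since $|f_k|^2\le L\|f_k\|_2^2$, we have $\Phi\le L$ everywhere. This proves the first part.

For the second part, we set $\ell:=6L^{p_0+1}$. The $\ell$ largest Fourier coefficients of $f$ contribute at most the maximum in the statement. After removing them, we may assume that $|\hat f(a)|^2\le1/\ell$ for all $a$, and we must show that $\|f\|_p\ll\sqrt p$. The mean of $\Phi$ is $\|f\|_2^2\le1$. By Parseval, Cauchy--Schwarz and our hypothesis,
\[ \big\|\Phi-\|f\|_2^2\big\|_2^2\le6\sum_k\|f_k\|_2^4\le\frac{6L}{\ell}=L^{-p_0}. \]
So $\{\Phi>2\}$ has measure at most $L^{-p_0}$. By H\"older's inequality and the first part,
\[ \|f1_{\{\Phi>2\}}\|_p\le\|f\|_{2p}\,L^{-p_0/(2p)}\ll\sqrt{Lp}\cdot L^{-1/2}=\sqrt p. \]
We finish by applying (\ref{eq:trunc}) with $v=2$.
\end{proof}

\section{A Construction from Graphs of Large Girth}\label{sec:girth}

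Throughout this section we fix $0<\delta<1$ and $g$. We will impose repeated sums and differences along the edges of a graph. Large vertex sets will span many edges, so that dense subsets of our set cannot avoid these repetitions. Small vertex sets will span forests, and this will let us arrange small subsets in small layers. The graph comes from a signed version of the classical argument of Erd\H{o}s \cite{E59}.

\begin{lemma}\label{lem:graph}
There is an integer $\Delta=\Delta(\delta)$ such that for every $\ell$ there is a finite graph $H$, with vertex set $V$ and a sign $\sigma_e\in\{1,-1\}$ on each edge $e$, with the following properties. All degrees are at most $\Delta$, there is no cycle of length at most $\ell$, and every $U\subseteq V$ spans at least $|U|-\delta|V|/2$ edges of each sign.
\end{lemma}

\begin{proof}
We set $c:=64/\delta^2$ and $\Delta:=\lceil20c\rceil$. On $n$ vertices, we independently make each pair a positive edge with probability $c/n$, a negative edge with probability $c/n$, and a non-edge otherwise. The probability that some set of $\lceil\delta n/4\rceil$ vertices misses one of the signs is at most $2^{n+1}e^{-(2+o(1))n}$, which tends to $0$.

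The expected number of vertices of degree above $\Delta$ is at most $n/10$, and the expected number of cycles of length at most $\ell$ is bounded as $n\to\infty$. We delete these vertices and one vertex from each such cycle. For large $n$, at least $n/2$ vertices remain with probability at least $3/4$.

We thus obtain a graph with the required degrees and girth, in which any $\delta|V|/2$ or more vertices span edges of both signs. Given $U$ and a sign, removing one endpoint of each edge of that sign in $U$ must leave fewer than $\delta|V|/2$ vertices. This gives the last property.
\end{proof}

We fix an integer $m>g\Delta/\delta$. Our construction has two more integer parameters $\ell_2\ge\ell_1\ge4$, which we choose at the end of the section.

A free product of finite groups is residually finite \cite{G}. Applying this to $\Delta$ cyclic groups of order $m$, we obtain a finite group $\Gamma$ with elements $\gamma_1,\ldots,\gamma_\Delta$ of order $m$ such that
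\begin{equation}\label{eq:words}
\gamma_{c_1}^{n_1}\cdots\gamma_{c_s}^{n_s}\ne1\quad\text{whenever }1\le s\le\ell_1,\ \ 0<n_r<m,\ \text{ and }c_r\ne c_{r+1}\text{ for }r<s.
\end{equation}
We set $L:=|\Gamma|^{\Delta+1}$, and note that $L$ does not depend on $\ell_2$. We then take $H$ from Lemma \ref{lem:graph} with $\ell:=4\ell_2^2(\Delta+1)^3$.

We let $T$ be the product group $\Gamma^V$. At each vertex $i$, we assign distinct elements $\gamma_{i,e}\in\{\gamma_1,\ldots,\gamma_\Delta\}$ to the edges $e$ containing $i$. For an edge $e=ij$, we let $T_e$ be the subgroup of $T$ generated by the element with coordinates $\gamma_{i,e}$ at $i$, $\gamma_{j,e}$ at $j$, and $1$ elsewhere. Then $|T_e|=m$, and each non-identity element of $T_e$ is nontrivial in exactly the coordinates $i$ and $j$.

We call a function $F:V\times T\to\Z$ \emph{admissible} if, for every edge $e=ij$, the quantity $F(i,x)+\sigma_eF(j,x)$ depends only on the coset $T_ex$. The admissible functions form a free abelian group of finite rank. We choose a basis $F^{(1)},\ldots,F^{(d)}$ and define
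\[ a(i,x):=\big(F^{(1)}(i,x),\ldots,F^{(d)}(i,x)\big),\qquad A:=\{a(i,x):i\in V,\ x\in T\}\subset\Z^d. \]
By construction, for each edge $e=ij$,
\begin{equation}\label{eq:forget}
a(i,x)+\sigma_e\,a(j,x)\ \text{ depends only on }T_ex.
\end{equation}
Also, every admissible function equals $\phi\circ a$ for some homomorphism $\phi:\Z^d\to\Z$.

We need a supply of admissible functions. We let $G_i$ be the subgroup generated by the groups $T_e$ with $i\in e$. It only involves the coordinates at $i$ and its neighbors, so $|G_i|\le L$. The indicator function of $\{i\}\times G_ix$ is clearly admissible. On small sets we have finer examples. In a rooted forest contained in $H$, we count each vertex as its own descendant. We write $T_u:=T_e$ if $e$ joins $u$ to its parent, and $T_u:=\{1\}$ if $u$ is a root.

\begin{lemma}\label{lem:local}
Let $I\subseteq V\times T$ with $|I|\le\ell_2$. There is an induced forest in $H$, containing all vertices which occur in $I$, such that the following holds for any choice of roots. If $(j,x)\in I$ and $u$ is either $j$ or the parent of $j$, then there is an admissible function $F_{u,x}$ such that for all $(v,y)\in I$,
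\[ |F_{u,x}(v,y)|=\begin{cases}1&\text{if $v$ is a descendant of $u$ and $y\in T_ux$,}\\0&\text{otherwise.}\end{cases} \]
\end{lemma}

\begin{proof}
We form a set $Y\subseteq V$ as follows. We include every vertex within distance two of a vertex occurring in $I$. For each two distinct elements of $T$ occurring in $I$, we also include three coordinates in which they differ, or all such coordinates if there are fewer than three. We let $U$ consist of $Y$ and all its neighbors. Then
\[ |U|\le(\Delta+1)\big(\ell_2(\Delta+1)^2+3\ell_2^2\big)\le\ell, \]
so $U$ induces a forest. We can therefore choose $\epsilon:U\to\{1,-1\}$ with $\epsilon(v)+\sigma_e\epsilon(v')=0$ for every edge $e=vv'$ inside $U$.

We let $\pi:T\to\Gamma^Y$ be the projection, and let $U'\subseteq U$ be the set of descendants of $u$. We define $F_{u,x}(v,y):=\epsilon(v)$ if $v\in U'$ and $\pi(y)\in\pi(T_ux)$, and $F_{u,x}(v,y):=0$ otherwise.

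To check admissibility, we consider an edge $e=vv'$. If both or neither of its endpoints are in $U'$, then $F_{u,x}(v,y)+\sigma_eF_{u,x}(v',y)=0$ for all $y$. Otherwise, $e$ either joins $u$ to its parent or leaves $U$. In the first case $T_e=T_u$. In the second case neither endpoint is in $Y$, so $\pi(T_e)=\{1\}$. In both cases the condition $\pi(y)\in\pi(T_ux)$ depends only on $T_ey$, as required.

Finally, suppose that $y$ occurs in $I$ and $\pi(y)=\pi(\tau x)$ with $\tau\in T_u$. Then $x$ and $y$ differ in at most two coordinates of $Y$, so by our choice of $Y$ they agree outside $Y$. The element $\tau$ is trivial outside $Y$, since $u$ and its parent (if any) are within distance two of $j$. Hence $y=\tau x$.
\end{proof}

\begin{lemma}\label{lem:inj}
The map $(i,x)\mapsto a(i,x)$ is injective. Each nonzero vector has at most six representations of the form $a(j,z)-a(j,w)$.
\end{lemma}

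\begin{proof}
Pairs with different vertices are separated by the indicator of some $\{i\}\times G_ix$. The pairs $(i,x)\ne(i,y)$ are separated by the function $F_{i,x}$ of Lemma \ref{lem:local}, with $i$ taken as a root.

Now suppose that $a(i,x)-a(i,y)=a(j,z)-a(j,w)$ with $x\ne y$. Every admissible function satisfies the same relation. We apply Lemma \ref{lem:local} to these pairs, again with $i$ as a root. The functions $F_{i,x}$ and $F_{i,y}$ are nonzero on the left side, so $j$ is a descendant of $i$ and $\{z,w\}=\{x,y\}$. If $j\ne i$, then $F_{j,z}$ vanishes on the left side, which forces $w\in T_jz$. In this case $x$ and $y$ differ in exactly two coordinates, and $j$ is one of them. Given $(i,x,y)$, there are thus at most three choices of $j$ and two of $(z,w)$.
\end{proof}

From now on we identify $A$ with $V\times T$.

\begin{lemma}\label{lem:nolarge}
No set $B\subseteq A$ with $|B|\ge\delta|A|$ is a $B_2[g]$ set or a $B_2^\circ[g]$ set.
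\end{lemma}

\begin{proof}
We fix a sign $\sigma$, and apply Lemma \ref{lem:graph} to $\{i:(i,x)\in B\}$ for each $x\in T$. This gives at least $|B|-\delta|V||T|/2\ge\delta|V||T|/2$ pairs $(e,x)$ such that $e=ij$ has sign $\sigma$ and $(i,x),(j,x)\in B$. There are at most $\Delta|V||T|/(2m)$ possibilities for $(e,T_ex)$, so one of them occurs at least $\delta m/\Delta>g$ times. By (\ref{eq:forget}) and Lemma \ref{lem:inj}, we get more than $g$ representations of one sum if $\sigma=1$, and of one nonzero difference if $\sigma=-1$.
\end{proof}

We next show that $A$ is layered at three different scales.

\begin{lemma}\label{lem:scales}
The set $A$ has the following properties.
\begin{enumerate}
\item $A$ is $L$-layered.
\item Every $I\subseteq A$ with $|I|\le\ell_2$ is $m$-layered.
\item Every $I\subseteq A$ with $|I|\le\ell_1$ is a union of at most five $1$-layered sets.
\end{enumerate}
The layers in parts 1 and 2 satisfy the additional hypothesis in part 2 of Lemma \ref{lem:layer}.
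\end{lemma}

\begin{proof}
For part 1, we take the layers $\{i\}\times G_ix$ in any order, and use their indicator functions.

For part 2, we take the forest of Lemma \ref{lem:local} with any roots. The layers are the sets $I\cap(\{j\}\times T_jx)$ with $(j,x)\in I$, listed by nondecreasing depth of $j$. The function $F_{j,x}$ is odd on this layer and vanishes on all earlier ones. In both parts each layer involves a single vertex, so the final assertion follows from Lemma \ref{lem:inj}.

For part 3, we keep this forest. Any subset of $I$ which meets each layer at most once is $1$-layered. This applies to the set of $(j,x)\in I$ for which $j$ is a root. We divide the other elements according to the parity of the depth of $j$. It suffices to split each of the two resulting classes $I'$ into two $1$-layered sets.

We regard $(j,x)\in I'$ as an edge of a bipartite multigraph, joining the \emph{lower node} $(j,T_jx)$ to the \emph{upper node} $(i,T_ix)$, where $i$ is the parent of $j$. We claim that this multigraph has no cycles. Suppose that it has one, with distinct edges $(j_1,x_1),\ldots,(j_{2s},x_{2s})$, indexed cyclically so that edges $r$ and $r+1$ share a lower node for odd $r$ and an upper node for even $r$. All the $j_r$ then have the same parent $i$. The elements $\eta_r:=x_{r+1}x_r^{-1}$ satisfy
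\[ \eta_{2s}\cdots\eta_1=1. \]
For odd $r$, we have $j_r=j_{r+1}$ and $\eta_r\in T_{j_r}\setminus\{1\}$. For even $r$, we have $\eta_r\in T_i$, and if $\eta_r=1$ then $j_r\ne j_{r+1}$. After deleting the trivial factors, we are left with a nonempty product of at most $\ell_1$ terms, in which consecutive terms come from the groups $T_e$ of different edges $e$ at $i$. Its $i$-th coordinate contradicts (\ref{eq:words}), and the claim follows.

In a forest, each edge can be assigned to one of its endpoints so that no node is used twice. The elements of $I'$ assigned to their lower nodes lie in distinct layers, so they form a $1$-layered set. We list those assigned to their upper nodes by nondecreasing depth. If $(j,x)$ is one of them and $i$ is the parent of $j$, then $F_{i,x}$ is odd at $(j,x)$. Suppose that it is nonzero at an earlier element $(j',x')$ of the list. Then $x'\in T_ix$, and $j'$ is a descendant of $i$ whose depth is at most that of $j$ and has the same parity. So $j'$ is a child of $i$, and the two elements have the same upper node, which is impossible. Hence this set is also $1$-layered.
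\end{proof}

It remains to choose $\ell_1$ and $\ell_2$ so that the losses $\sqrt m$ and $\sqrt L$ appear only after $\omega(p)$ has exceeded them.

\begin{proposition}\label{prop:finite}
Let $\omega:[2,\infty)\to[1,\infty)$ be nondecreasing and unbounded. For suitable $\ell_1$ and $\ell_2$, we have $K_p(A)\le C\sqrt p\,\omega(p)$ for all $p\ge2$, where $C$ is absolute.
\end{proposition}

\begin{proof}
We choose an integer $p_1\ge2$ with $\omega(p_1)\ge\sqrt m$, and set $\ell_1:=6m^{p_1+1}$. This lets us fix $\Gamma$ and $L\ge m$. We then choose an integer $p_2\ge p_1$ with $\omega(p_2)\ge\sqrt L$, and set $\ell_2:=6L^{p_2+1}$.

We first consider $I\subseteq A$ with $|I|\le\ell_2$, which is $m$-layered. For $p\ge p_1$, part 1 of Lemma \ref{lem:layer} gives $K_p(I)\ll\sqrt{mp}\le\sqrt p\,\omega(p)$. Subsets of size at most $\ell_1$ are unions of five $1$-layered sets, so their constants are $O(\sqrt p)$. For $p\le p_1$, part 2 of Lemma \ref{lem:layer} therefore gives $K_p(I)\ll\sqrt p$. Thus $K_p(I)\ll\sqrt p\,\omega(p)$ for all $p$.

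We now consider the $L$-layered set $A$. For $p\ge p_2$, we have $K_p(A)\ll\sqrt{Lp}\le\sqrt p\,\omega(p)$. For $p\le p_2$, we have
\[ K_p(A)\le C\sqrt p+\max_{|I|\le\ell_2}K_p(I)\ll\sqrt p\,\omega(p).\qedhere \]
\end{proof}

\section{$\Lambda(p)$ Sets in the Integers}\label{sec:glue}

In \cite{LL}, finite examples are placed in separate dyadic intervals and combined using the Littlewood--Paley inequality. The constant in that inequality grows with $p$, which we cannot afford. We use rapidly increasing dilations instead.

\begin{lemma}\label{lem:glue}
Let $A_k\subset\Z^{d_k}$, $k\ge1$, be finite nonempty sets. There is a set $S\subset\Z$, which is a disjoint union of $F_2$-isomorphic copies of the $A_k$, with the following property. If $h\ge1$ is an integer, $\kappa\ge1$, and $K_{2s}(A_k)\le\kappa\sqrt s$ for all $k$ and all integers $1\le s\le h$, then $K_{2h}(S)\le3\kappa\sqrt h$.
\end{lemma}

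\begin{proof}
Appending a coordinate does not change any of the constants, so we may assume that all elements of $A_k$ have last coordinate $1$. We set $N_k:=|A_1|+\cdots+|A_k|$, and let $R_k$ be the finite set of nonzero sums of at most $4N_k$ elements of $A_k\cup(-A_k)$, with repetition allowed. Some homomorphism $\Z^{d_k}\to\Z$ has no zero in $R_k$. Taking large multiples of such maps, we can successively choose homomorphisms $\psi_k$ with no zero in $R_k$ such that
\[ |\psi_k(r)|>4N_k|\psi_j(a)|\qquad\text{for all }r\in R_k,\ j<k,\ a\in A_j. \]
Each $\psi_k$ is an $F_2$-isomorphism on $A_k$, and the images $\psi_k(A_k)$ are disjoint. We let $S$ be their union.

The copies with $N_k\le h$ have at most $h$ elements in total, so they contribute at most $\sqrt h$ to $K_{2h}(S)$. We let $S'$ be the union of the other copies, and consider a relation $b_1+\cdots+b_h=b_1'+\cdots+b_h'$ in $S'$. If $k$ is the largest index involved, then $2h\le4N_k$, and our choice of $\psi_k$ forces the terms from $A_k$ to cancel already in $\Z^{d_k}$. By the last coordinate, there are equally many of them on each side. We remove them and repeat, so the same is true for every index.

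Now let $\hat f$ be finitely supported on $S'$, and let $f_k$ be the polynomial on $\T^{d_k}$ with coefficients $\hat f(\psi_k(a))$ at the frequencies $a\in A_k$. By the previous paragraph,
\[ \|f\|_{2h}^{2h}=\sum_{\sum_kh_k=h}\Big(\frac{h!}{\prod_kh_k!}\Big)^2\prod_k\int|f_k|^{2h_k}. \]
Since $s^s\le e^ss!$, we have $\int|f_k|^{2s}\le(e\kappa^2)^ss!\,\|f_k\|_2^{2s}$ for $0\le s\le h$. The multinomial theorem then gives $\|f\|_{2h}^{2h}\le(e\kappa^2)^hh!\,\|f\|_2^{2h}$. Hence $K_{2h}(S)\le\sqrt h+\kappa\sqrt{eh}\le3\kappa\sqrt h$.
\end{proof}

We can now deduce the three theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:power}]
For each $N$, Bertrand's postulate gives an odd prime $q$ with $N\le q^4\ll N$. We take any $N$ elements of the corresponding set $W\times W$. By Proposition \ref{prop:product} and (\ref{eq:facts}), they satisfy both properties in the theorem. Lemma \ref{lem:glue}, with $h=\kappa=2$, provides $F_2$-isomorphic copies $A_N\subset\Z$ whose union is a $\Lambda(4)$ set.
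\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The lower bound is Proposition \ref{prop:lower}. For the upper bound, we choose an odd prime $q$ with $N\le q^2\ll N$, and take an $F_2$-isomorphic copy in $\Z$ of any $N$ elements of $W$. This is a $B_2^\circ[2]$ set by Lemma \ref{lem:diff}, and its $B_2[g]$ subsets have size $O(g^{1/2}N^{3/4})$ by Lemma \ref{lem:W}. Finally, $N^{1/(8g+4)}$ is bounded when $g\ge\log N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sidon}]
We set $\omega'(p):=\omega(\max\{2,p-2\})$. For each $k\ge1$, we let $A_k$ be the set of Section \ref{sec:girth} with $\delta=1/(k+1)$ and $g=k$, with parameters chosen by Proposition \ref{prop:finite} for the function $\omega'$. We combine these into a set $S\subset\Z$ using Lemma \ref{lem:glue}.

Given $p\ge2$, we put $h:=\lceil p/2\rceil$. For $1\le s\le h$ we have $\omega'(2s)\le\omega(p)$, so we may take $\kappa=C\omega(p)$. This gives $K_p(S)\le K_{2h}(S)\ll\sqrt p\,\omega(p)$. Given $\delta>0$ and $g$, we choose $k\ge\max\{g,1/\delta\}$. By Lemma \ref{lem:nolarge}, the copy of $A_k$ in $S$ contains no $B_2[g]$ or $B_2^\circ[g]$ set of size at least $\delta|A_k|$.
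\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} N. Alon and F. R. K. Chung, Explicit construction of linear sized tolerant networks, \emph{Discrete Math.} 72 (1988), 15--19.

\bibitem{AE} N. Alon and P. Erd\H{o}s, An application of graph theory to additive number theory, \emph{European J. Combin.} 6 (1985), 201--203.

\bibitem{CG} C. H. Clemens and P. A. Griffiths, The intermediate Jacobian of the cubic threefold, \emph{Ann. of Math.} 95 (1972), 281--356.

\bibitem{dlP} V. H. de la Pe\~na, A general class of exponential inequalities for martingales and ratios, \emph{Ann. Probab.} 27 (1999), 537--564.

\bibitem{E59} P. Erd\H{o}s, Graph theory and probability, \emph{Canad. J. Math.} 11 (1959), 34--38.

\bibitem{E83} P. Erd\H{o}s, Extremal problems in number theory, combinatorics and geometry, \emph{Proceedings of the International Congress of Mathematicians (Warsaw, 1983)}, 51--70.

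\bibitem{ERS} P. Erd\H{o}s, A. R\'enyi and V. T. S\'os, On a problem of graph theory, \emph{Studia Sci. Math. Hungar.} 1 (1966), 215--235.

\bibitem{G} K. W. Gruenberg, Residual properties of infinite soluble groups, \emph{Proc. London Math. Soc.} (3) 7 (1957), 29--62.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{LL} A. Lewko and M. Lewko, On the structure of sets of large doubling, arXiv:1003.4561.

\bibitem{L26} M. Lewko, The Sidon decomposition problem in abelian groups of bounded torsion, arXiv:2606.06669.

\bibitem{LQR} D. Li, H. Queff\'elec and L. Rodr\'iguez-Piazza, Some new thin sets of integers in harmonic analysis, arXiv:0912.4214.

\bibitem{M} Y. Meyer, Endomorphismes des id\'eaux ferm\'es de $L^1(G)$, classes de Hardy et s\'eries de Fourier lacunaires, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 1 (1968), 499--580.

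\bibitem{NRS} J. Ne\v{s}et\v{r}il, V. R\"odl and M. Sales, On Pisier type theorems, \emph{Combinatorica} (2024), doi:10.1007/s00493-024-00115-1.

\bibitem{P78} G. Pisier, Ensembles de Sidon et processus gaussiens, \emph{C. R. Acad. Sci. Paris S\'er. A} 286 (1978), 671--674.

\bibitem{P83} G. Pisier, Arithmetic characterizations of Sidon sets, \emph{Bull. Amer. Math. Soc.} 8 (1983), 87--89.

\bibitem{RRS} C. Reiher, V. R\"odl and M. Schacht, Ramsey-type problems for generalised Sidon sets, arXiv:2409.04809.

\bibitem{Sh} I. D. Shkredov, On an application of higher energies to Sidon sets, \emph{Combinatorica} 43 (2023), 329--345.

\end{thebibliography}

\end{document}
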